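\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\FJ}{\mathfrak{J}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
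\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\IRes}{IRes}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title[Chern filtration in rank at least four]{On the Chern filtration for the moduli of bundles\\ of rank at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chern filtration of Lim--Moreira--Pi on the cohomology of the moduli of stable bundles of degree one on a curve of genus $g$. In rank four, we write the refined Poincar\'e polynomial as an explicit symmetric expression plus a correction, which is divisible by $(1+t)^{2g}$ and vanishes exactly when $g\leq 3$. This proves their conjecture on the specialization $t=-1$ in rank four and every genus. We also show that the curious symmetry fails for all but finitely many pairs of genus and rank at least four.
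\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fix a compact Riemann surface $\Sigma$ of genus $g\geq 2$. For coprime $r$ and $d$, the stable bundles of rank $r$ on $\Sigma$ with a given determinant of degree $d$ form a projective manifold $N_{r,d}$. Its Betti numbers and generators of its cohomology are classical \cite{AB}, and its intersection numbers are given by a residue formula \cite{JK}.

Lim, Moreira and Pi \cite{LMP} refined the Betti numbers by means of the \textit{Chern filtration}. Their main theorem is a closed formula in rank two, and they asked whether two of its features persist in higher ranks: a symmetry, and a product formula for a specialization. In this paper we settle both problems in rank four, and we decide the first for all but six pairs $(r,g)$ with $r\geq4$.

All cohomology groups have complex coefficients.

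\subsection{The Chern filtration}
The ring $H^*(N_{r,d})$ is generated by the K\"unneth components
\[
\alpha_k\in H^{2k-2},\quad \psi_{k,a}\in H^{2k-1},\quad \beta_k\in H^{2k}\qquad(2\leq k\leq r,\ 1\leq a\leq 2g)
\]
of the $k$-th Chern class of the normalized universal bundle. These are given \textit{Chern degree} $k$, and $C_iH^*(N_{r,d})$ is the span of the monomials of Chern degree at most $i$. The refined Poincar\'e polynomial is
\[
\Omega(N_{r,d},q,t)=\sum_{i,j}\dim\gr^C_iH^{i+j}(N_{r,d})\,q^it^j.
\]
It is asked in \cite[Question 0.8]{LMP} whether the symmetry
\begin{equation}\label{eq: symmetry}
\Omega(N_{r,1},q,t)=q^{(r+2)(r-1)(g-1)}t^{r(r-1)(g-1)}\,\Omega(N_{r,1},q^{-1},t^{-1})
\end{equation}
holds in every rank, and \cite[Conjecture 0.9]{LMP} predicts that
\begin{equation}\label{eq: t=-1}
\Omega(N_{r,d},q,-1)=\prod_{k=2}^r\big(1-(-q)^k\big)^{2g-2}.
\end{equation}

\subsection{Main results}
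Put $w=qt$ and $u=t^{-1}$, and write
\[
[a]=w^{a/2}-w^{-a/2},\qquad \{a\}=uw^{a/2}-u^{-1}w^{-a/2},\qquad \zeta_k=(2+uw^k+u^{-1}w^{-k})^g.
\]
In this notation, \cite[Theorem 0.3]{LMP} reads
\[
\Omega(N_{2,1},q,t)=(q^2t)^{g-1}\frac{\zeta_2-\zeta_0}{[2]\{2\}}.
\]
Its counterpart in rank four is the expression
\begin{equation}\label{eq: sym}
\begin{split}
\Omega^\sym_g\coloneqq(q^9t^6)^{g-1}\bigg(&\frac{\zeta_2\zeta_3\zeta_4}{[2][3][4]\{2\}\{3\}\{4\}}
-\frac{\zeta_0\zeta_1\zeta_2}{[1][2][3]\{0\}\{2\}\{4\}}\\
&+\frac{\zeta_{-1}\zeta_0\zeta_2}{[1][2][4]\{0\}\{2\}\{3\}}
-\frac{\zeta_0^2\zeta_1}{[1][2]^2\{-1\}\{0\}\{2\}}\\
&+\frac{\zeta_{-1}\zeta_0^2}{[1]^2[2]\{-2\}\{0\}\{2\}}
-\frac{\zeta_{-2}\zeta_{-1}\zeta_0}{[1][2]^2\{-2\}\{-1\}\{2\}}\bigg),
\end{split}
\end{equation}
each term of which has the symmetry \eqref{eq: symmetry}.

\begin{thm}\label{thm: main}
For every $g\geq2$ there is a Laurent polynomial $E_g(q,t)$ with non-negative integer coefficients such that
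\[
\Omega(N_{4,1},q,t)=\Omega_g^\sym+(q-t)(1+t)^{2g}E_g(q,t).
\]
Moreover, $E_g=0$ if and only if $g\leq3$.
\end{thm}

The first term of \eqref{eq: sym} specializes at $t=-1$ to the right-hand side of \eqref{eq: t=-1}. The other terms contain $\zeta_0=t^{-g}(1+t)^{2g}$, and their denominators vanish to order at most one at $t=-1$. Since tensoring and dualizing identify all $N_{4,d}$ with $d$ odd, together with their Chern filtrations, we obtain the following.

\begin{cor}\label{cor: t=-1}
The conjectural formula \eqref{eq: t=-1} holds for $r=4$, every odd $d$, and every $g\geq2$.
\end{cor}

The obstruction responsible for $E_g$ is present in all higher ranks.

\begin{thm}\label{thm: failure}
The symmetry \eqref{eq: symmetry} fails in each of the cases
\[
g\geq4,\ r\geq4;\qquad g=3,\ r\geq6;\qquad g=2,\ r\geq10.
\]
\end{thm}

In particular, the symmetry holds for $N_{4,1}$ if and only if $g\leq3$. Three things are left open. We do not compute $E_g$ for $g\geq 4$, we do not decide \eqref{eq: t=-1} for $r\geq5$, and we do not decide \eqref{eq: symmetry} for $(r,g)=(5,3)$ or for $g=2$ and $5\leq r\leq9$.

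\subsection{Relation to earlier work}
The closest earlier work is \cite{LMP}, where the rank two formula is derived from a basis of Zagier \cite{Zag}. That paper also conjectures a formula in rank three, which we do not discuss. In arbitrary rank it determines the top Chern degree, following Earl--Kirwan \cite{EK}; another proof, by parabolic bundles, was announced in \cite{Mor}.

Our method is different. We rewrite the Jeffrey--Kirwan formula in terms of coherent cohomology on B\u alibanu's compactification \cite{Bal} of the universal centralizer. This description serves here only as a tool. It is suggested by the role of the universal centralizer in the homology of loop groups and in gauge theory \cite{BFM,Tel}, and its proof uses Szenes' diagonal bases \cite{Sz}. We then rescale the centralizers to their Lie algebras, much as in the degeneration of permutohedral varieties in \cite{IKLPR}. In rank four the limit has two components. Torus localization gives $\Omega_g^\sym$, and the second component gives $E_g$.

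\section{Preliminaries}

In this section the rank $r$ is arbitrary and $n=r-1$. We recall the residue formula and construct the vector bundles used in the rest of the paper.

\subsection{The descendent algebra and the residue formula}
Let $\Ft\subset\BC^r$ be the hyperplane $\sum x_i=0$, with its Euclidean metric. Let $\Fc=\Ft/S_r=\Spec A$, where $A=\BC[\beta_2,\dots,\beta_r]$ and $\beta_k$ is the $k$-th elementary symmetric polynomial. We view points of $\Fc$ as polynomials $p(s)=\prod(s-x_i)$, and put $\Delta=\prod_{i<j}(x_i-x_j)$. Identifying $\psi_{k,a}$ with $d\beta_k$ in the $a$-th copy of $\Omega_A$, the free algebra on the tautological classes is
\[
\BD=\Lambda_A(\Omega_A^{\oplus2g})\otimes\BC[\alpha_2,\dots,\alpha_r].
\]
Give $\alpha_k,\psi_{k,a},\beta_k$ the \textit{levels} $2,1,0$. A monomial of degree $j$ and level $\ell$ has Chern degree $(j+\ell)/2$. It is therefore counted in $\Omega$ by $w^{(j+\ell)/2}u^\ell$, which we call its \textit{weight}. We write $\ch$ for the character of a bigraded space.

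For parameters $\delta_2,\dots,\delta_r$, write the gradient of $\sum\delta_k\beta_k$ on $\Ft$ as $(\xi(x_1),\dots,\xi(x_r))$ with $\xi\in A[\delta][s]$ of degree at most $n$. Write its Hessian as $\mathsf H=\sum\mathsf H_{kl}\,d\beta_k\,d\beta_l$. Let $\IRes$ be the iterated residue, namely the integral over a torus $1\gg|x_1-x_2|\gg\dots\gg|x_{r-1}-x_r|$.

\begin{thm}[{\cite[Theorem 9.12 and Remark 9.13]{JK}}]\label{thm: JK}
Put $f=e^\xi$, and let $\mathrm{top}$ denote the coefficient of $\prod\psi_{k,a}$. There is a constant $c\neq0$ such that for $\delta_2\neq0$ and $D\in\Lambda_A(\Omega_A^{\oplus2g})$,
\[
\int_{N_{r,1}}e^{\sum\delta_k\alpha_k}D=c\cdot\IRes\frac{\Delta^2\,\mathrm{top}\big(e^{-\sum_{a\leq g}\sum_{k,l}\mathsf H_{kl}\psi_{k,a}\psi_{l,a+g}}D\big)\,dx}{\prod_{j=1}^n\big(f(x_j)-f(x_{j+1})\big)}.
\]
\end{thm}

We explain the translation. In \cite{JK} the odd variables are integrated in a frame of $\Ft$, which gives the Jacobian $\Delta^{2g}$. The terms of the sum over $S_{r-1}$ in loc.\ cit.\ are all equal. For one of the degrees $\pm1$, the exponential factor is $\prod_j\tau_j^{1-j/r}/(\tau_j-1)$ with $\tau_j=f(x_j)/f(x_{j+1})$, and this gives our denominator because $\prod f(x_i)=1$. Changing the sign of the degree or the normalizations only rescales generators and adds multiples of $\beta_{k-1}$ to $\alpha_k$. This does not affect the Chern filtration, and we use generators for which the formula holds as stated.

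\subsection{A symplectic vector bundle}
Let $U$ be the $A$-algebra parametrizing factorizations $p=p_1p_2$ with $p_1=(s-z)^2-\varepsilon$. Over a polynomial with distinct roots its points are the pairs $ij$, with $\varepsilon=(x_i-x_j)^2/4$. Being the equivariant cohomology of $\mathrm{Gr}(2,r)$, it is free over $A$, and
\[
\tr(h)=-\sum_{i<j}\frac{(x_i-x_j)^2\,h_{ij}}{p'(x_i)p'(x_j)}
\]
defines a perfect pairing on it. For a polynomial $h(s)$, define $h_\pm\in U$ by
\[
h\equiv h_++h_-\cdot(s-z)\mod p_1.
\]

Let $\epsilon$ be a new variable, and let $P$ be the $A[\epsilon]$-module of polynomials in $s$ of degree less than $n$. Let $P'$ be the kernel of the map $P\to U$, $v\mapsto v_+|_{\epsilon=\varepsilon}$. We equip $P$ with the rational symmetric form
\[
\langle v,v'\rangle=\frac12\tr\frac{v_+v'_+}{\varepsilon-\epsilon}.
\]

\begin{lem}\label{lem: P}
The map $P\to U$ is surjective, and $P'$ is the dual lattice of $P$. At $\epsilon=0$, the assignment $v\mapsto\sum_i\frac{v(x_i)}{p'(x_i)}\partial_{x_i}$ identifies $P$ with $\operatorname{Der}A$, the form with the Euclidean metric, and $P'$ with the module $\Omega_A$ of gradients.
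\end{lem}
\begin{proof}
Modulo $\epsilon$ the map is $A[z]/(p')\to A[z]/(p,p')$, so it is surjective by the graded Nakayama lemma. The kernel $P'$ is free because $U$ has projective dimension one over $A[\epsilon]$. Its formation commutes with setting $\epsilon=0$ because $\varepsilon$ is not a zero divisor in $U$.

Let $\epsilon=0$. The vector field attached to $v$ sends $p$ to $-v$, and it is polynomial if and only if $v\in(p,p')$. This identifies $P$ and $P'$. Since $\sum_iv(x_i)/p'(x_i)=0$ for $\deg v<n$, expanding the trace gives $\langle v,v'\rangle=\sum_iv(x_i)v'(x_i)/p'(x_i)^2$. Finally, the form takes values in $A[\epsilon]$ on $P'\times P$ and is perfect at $\epsilon=0$. It is therefore perfect by homogeneity.
\end{proof}

Consider pairs $(f_0,y)\in\BC\oplus\BC[s]/(p)$ modulo the vector $(\hbar,-1)$. We can normalize them by $y=f_1s+\dots+f_ns^n$, and up to scale they form the variety
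\[
\BP=\BP^n\times\Fc\times\BA^1_\hbar.
\]
Over $\hbar=1$ a pair is just the polynomial $f=f_0+y$. Let $L=\CO(-1)$ and let $e$ be the section $y=0$. Where the two components of
\[
\nu=(f_0+\hbar y_+,\ y_-)
\]
generate the unit ideal of $U\otimes_A\CO$, the submodule $\CQ=U\cdot\nu$ is a subbundle of $U^2\otimes_A\CO$ isomorphic to $U\otimes L$.

\begin{defn}
A \textit{model} is a smooth variety $Y$, projective and birational over $\BP$ or over its fiber $\hbar=1$, on which $\CQ$ extends to a subbundle. We let $T_\epsilon$ be the preimage of $\CQ$ in $P^2\otimes\CO_Y$, a sheaf on $Y\times\BA^1_\epsilon$, and we put
\[
T=T_\epsilon|_{\epsilon=0},\qquad \BV=(\Lambda^\bullet T)^{\otimes g}.
\]
\end{defn}

There is an exact sequence
\begin{equation}\label{eq: T}
0\to P'^2\otimes\CO\to T_\epsilon\to\CQ\to0.
\end{equation}
Since $U^2/\CQ$ is locally free on $Y$, the sheaf $T_\epsilon$ is locally free of rank $2n$, and its formation commutes with pullback. On $P^2$ we have the two forms
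\[
\langle(v_1,v_2),(v_1',v_2')\rangle_\pm=\langle v_1,v_2'\rangle\pm\langle v_2,v_1'\rangle.
\]
The skew form $\langle\,,\rangle_-$ is regular on $T_\epsilon$, because $\det\colon U^2\times U^2\to U$ vanishes on $\CQ$. It is perfect, because both inclusions $P'^2\subset T_\epsilon\subset P^2$ have determinant $\det(\epsilon-\varepsilon\mid U)$.

These constructions respect the following gradings. The variables $s,x_i,\epsilon$ have degrees $2,2,4$ and level $0$, and $v\in P$ has the degree of $v(x_i)/p'(x_i)$. In $P^2$, degree and level are both shifted by $-1$ on the first copy and by $+1$ on the second. The weights of $\hbar$ and $f_k/f_0$ are $u^2w=q/t$ and $u^{-2}w^{-k-1}$. Over $\hbar=1$ only the degree survives.

\subsection{Descendents as local cohomology}\label{sec: local}
Our models will be isomorphic to $\BP$, or its fiber, near $e$. Setting $(f_0,y)=(1,(e^{\hbar\xi}-1)/\hbar)$ makes $\delta_2,\dots,\delta_r$ coordinates transverse to $e$, of level $-2$, and trivializes $L$. In these coordinates $T$ consists of the pairs with $v_2\equiv\xi'v_1$ modulo $(p,p')$.

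Regard $\mathsf H$ as an endomorphism of $\Ft$. Differentiating $\xi(x_i)$ along the vector field $v$ gives $\xi'(x_i)v(x_i)/p'(x_i)$ plus a polynomial, so $\mathsf Hv\equiv\xi'v$ modulo $(p,p')$. Hence
\begin{equation}\label{eq: frame}
v(\delta)=(v_1,\ v_2+\mathsf Hv_1),\qquad v\in T|_e=P\oplus P',
\end{equation}
is a homogeneous frame of $T$ near $e$.

Let $V$ be a tensor construction on $T$, and let $\omega$ be the relative dualizing sheaf, so that $L^{-1}\otimes\omega=L^n$ near $e$. The frame identifies the local cohomology $H^n_e(V\otimes L)$ with $V|_e\otimes\BC[\alpha]$. Here $v\alpha^I$ is the functional
\[
\phi\mapsto\partial_\delta^I\,\phi(v(\delta))\big|_{\delta=0}
\]
on formal sections $\phi$ of $V^\vee\otimes L^{-1}\otimes\omega$. Contraction with $d\beta_2\wedge\dots\wedge d\beta_r$ identifies $\Lambda(P\oplus P')$ with $\Lambda(\Omega_A\oplus\Omega_A)$. It takes the automorphism \eqref{eq: frame} to multiplication by the exponential in Theorem \ref{thm: JK}. Thus
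\begin{equation}\label{eq: D}
H^n_e(\BP,\BV\otimes L)=\BD[\hbar],
\end{equation}
and we shift the gradings on the cohomology of $\BV\otimes L$ so that \eqref{eq: D} preserves weights.

\subsection{Two cohomological lemmas}

\begin{lem}\label{lem: support}
The complex $R\Gamma(Y,T^{\otimes m}\otimes L)$ is independent of the model $Y$, and it is supported over $0\in\Fc$.
\end{lem}
\begin{proof}
Pullback along a projective birational morphism of smooth varieties preserves the cohomology of vector bundles. This gives the first claim.

\'Etale locally away from $0$, we can factor $p$ into coprime polynomials of positive degrees $r_1,r_2$. Reducing $(f_0,y)$ modulo the two factors defines a rational map to $\BP^{r_1-1}\times\BP^{r_2-1}$ over the base, whose general fibers are lines. The bundle $T$ depends only on the part of $\CQ$ supported near $\varepsilon=0$. There $p_1$ divides one of the factors, so this part comes from the target. Choose a smooth birational modification of the target on which both this part of $\CQ$ and the family of lines extend. We may compute the cohomology on the resulting $\BP^1$-bundle. It vanishes, since $T$ is a pullback and $L$ has degree $-1$ on the fibers.
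\end{proof}

\begin{lem}\label{lem: top}
Let $R$ be a positively graded polynomial ring. Let $Y\to\Spec(A\otimes R)$ be an equivariant flat projective morphism of relative dimension $n$, with $Y$ smooth and with an equivariant section $e$. Let $\CE$ be an equivariant vector bundle on $Y$.
\begin{enumerate}
\item[(i)] If $R\Gamma(\CE)\otimes^{\mathbf L}_R\BC$ is supported at $0\in\Fc$, then $R\Gamma(\CE)$ is a finite free $R$-module in degree $n$.
\item[(ii)] Let $\CN$ be the cokernel of $H^n_e(\CE)\to H^n(\CE)$, and let $M$ be a graded $A\otimes R$-module of finite length. Then $\Hom(\CN,M)$ consists of the sections of $\CE^\vee\otimes\omega\otimes M$ supported on those components of the central fiber which do not meet $e$.
\end{enumerate}
\end{lem}
\begin{proof}
The cohomology is computed by a complex of finite free graded modules in degrees $0,\dots,n$. Since $\dim A=n$, the acyclicity lemma \cite{PS} shows that it becomes exact below degree $n$ after applying $\otimes_R\BC$. The graded Nakayama lemma then gives (i).

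By relative duality, $\Hom(\CN,M)$ consists of the sections of $\CE^\vee\otimes\omega\otimes M$ vanishing near $e$. The central fiber is Cohen--Macaulay, so the support of a section is a union of components. This gives (ii).
\end{proof}

\section{A coherent description of \texorpdfstring{$H^*(N_{r,1})$}{H(N)}}\label{sec: model}

Multiplication embeds the group $J_p=(\BC[s]/(p))^\times/\BC^\times$ in $\mathrm{PGL}_r$ as the centralizer of the companion matrix of $p$. Let $X\to\Fc$ be the family of closures of the $J_p$ in the wonderful compactification \cite{DCP}. We will see that $X$ is a model over $\hbar=1$. The goal of this section is the following statement.

\begin{thm}\label{thm: model}
The map $\BD=H^n_e(X,\BV\otimes L)\to H^n(X,\BV\otimes L)$ is surjective, and it has the same kernel as $\BD\to H^*(N_{r,1})$.
\end{thm}

We prove it by deforming each tensor factor separately. For $m\geq0$ put
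\[
R=\BC[\epsilon_1,\dots,\epsilon_m],\quad V=T_{\epsilon_1}\otimes\dots\otimes T_{\epsilon_m},\quad H_m=H^n(X\times\BA^m,V\otimes L).
\]
A subscript $a$ on $P$ or $U$ refers to the $a$-th factor.

\subsection{The compactified centralizer}
B\u alibanu \cite{Bal} proved that $X$ is smooth, and that the symplectic form $\sum dx_i\wedge d\log f(x_i)$ extends to a log-symplectic form along its normal crossing boundary. As the fibers $X_p$ are irreducible of dimension $n$, the map $X\to\Fc$ is flat with integral fibers. The morphism $X\to\BP^n\times\Fc$ is an isomorphism where $f$ has corank at most one, that is, where $\deg\gcd(f,p)\leq1$. Inversion extends to an involution $\iota$ of $X$.

\begin{lem}\label{lem: X}
The variety $X$ is a model. We have $\iota^*T_\epsilon\simeq T_\epsilon$, and the canonical bundle $K_X$ is isomorphic to $L\otimes\iota^*L$ with degrees raised by $2n$.
\end{lem}
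\begin{proof}
Let $M=A[s]/(p)$. The residue pairing identifies $\operatorname{End}M$ with $M\otimes M$ and makes $f$ symmetric. The graph of $\operatorname{Ad}_f$ in $\mathfrak{sl}_r^2$ extends to a subbundle on the wonderful compactification \cite{DCP}. Over $X$ it is stable under the involution $(\eta,\eta')\mapsto(-\eta'^{\mathsf T},-\eta^{\mathsf T})$. Hence its fixed part $f^{-1}\Lambda^2M$ extends to a subbundle of $M\otimes M$. Applying $\iota$, so does $f\Lambda^2M$. The kernel of the multiplication $M\otimes M\to M$ is the free module over $U[s_1]/(p_1)=U^2$ generated by $s_1-s_2$. Under this identification $f\Lambda^2M=U\cdot(f_+,f_-)$, so $X$ is a model.

Inversion acts on $\CQ$ by changing the sign of the second component, which gives $\iota^*T_\epsilon\simeq T_\epsilon$. The symplectic volume form has degree $2n$. Both it and the section $f\otimes f^{-1}$ of $L\otimes\iota^*L$ are invertible on the centralizers and have simple poles along the boundary. For the latter this can be checked on a general fiber, which is the permutohedral toric variety.
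\end{proof}

By Lemmas \ref{lem: support} and \ref{lem: top}, the module $H_m$ is finite free over $R$ and is a quotient of $H^n_e(V\otimes L)$.

\subsection{Tree points}
For $S\subset\{1,\dots,m\}$, the scheme $\Spec\bigotimes_{a\in S}U_a$ is reduced of pure dimension $n$. Its components correspond to graphs on $r$ unlabelled vertices with edges labelled by $S$. Fix a general $\epsilon\in\BA^m$ and impose $\varepsilon_a=\epsilon_a$ for $a\in S$. For $|S|>n$ there is no solution. For $|S|=n$ there are finitely many reduced solutions. At each of them $p$ has distinct roots and the edges form a spanning tree. We call these solutions the \textit{tree points}. A tree point is determined by its polynomial $p$.

Let $\theta$ be a tree point. On the toric variety $X_p$, the bundle $\CQ$ is a sum of line bundles $\CQ_{ij}$, each identified with $L$ over $J_p$. For $a\in S$ project $T_{\epsilon_a}$ to the line bundle of the edge $a$, and for $a\notin S$ use $T_{\epsilon_a}=P_a^2$. Over $J_p$ we obtain a map
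\[
\ev_\theta\colon V\to L^{-1}\otimes\omega\otimes\bigotimes_{a\notin S}P_a^2|_p.
\]
It is regular on $X_p$. Indeed, along the divisor where the $f(x_i)$ with $i\in I$ vanish, its order is $|I|-1$ minus the number of edges inside $I$. By duality, $\ev_\theta$ induces a map from the fiber of $H_m$ to $\bigotimes_{a\notin S}P_a^2|_p$.

\begin{lem}\label{lem: trees}
For general $\epsilon$, the maps $\ev_\theta$ give an isomorphism
\[
H_m|_\epsilon\simeq\bigoplus_\theta\bigotimes_{a\notin S}P_a^2|_p.
\]
We have $H_m=0$ for $m<n$. The module $H_n$ is the coordinate ring of the union of the tree components of $\Spec U^{\otimes n}$, and it is free over $A$.
\end{lem}
\begin{proof}
Any fiber $X_p$ contains an open subset of $\BP^n$ whose complement has codimension at least two, and on which
\[
(\CQ^\vee)^{\otimes j}\otimes L^{-1}\otimes\omega=(U^\vee)^{\otimes j}\otimes\CO(j-n).
\]
By duality, $H^n(X,\CQ^{\otimes j}\otimes L)$ is zero for $j<n$ and is a quotient of $U^{\otimes n}$ for $j=n$. Filtering $V$ by \eqref{eq: T}, we see that each tree point contributes at most $(2n)^{m-n}$ to $\dim H_m|_\epsilon$, and that nothing else contributes. The sum of the $\ev_\theta$ is surjective already on $V|_e$, so it is bijective.

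The same filtration shows that $H_m=0$ for $m<n$ and that $H_n$ is a quotient of $U^{\otimes n}$. Since $H_n$ is free over $R$, it is determined by its general fiber and is Cohen--Macaulay of dimension $n$. The last assertion follows.
\end{proof}

\subsection{The deformed pairing}
Extend \eqref{eq: frame} to a homogeneous holomorphic frame of $T_\epsilon$ near $e$. Let $\delta,\delta'$ be small with $\delta_2+\delta'_2\neq0$, and let $\mathsf f$ be the product of the corresponding functions $e^\xi$. For $v=\bigotimes v_a$ and $v'=\bigotimes v_a'$ in $V|_e$, and for $\epsilon$ small compared with the contour, set
\[
\CK(v,v')=\IRes\frac{G\,dx}{\prod_j\big(\mathsf f(x_j)-\mathsf f(x_{j+1})\big)},\qquad G=\Delta^2\prod_a\langle v_a(\delta),v_a'(\delta')\rangle_+.
\]

\begin{prop}\label{prop: tree formula}
For general $\epsilon$ there are constants $c_\theta\neq0$, depending only on $\theta$ and $\epsilon$, such that
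\[
\CK(v,v')=\sum_\theta c_\theta\,\langle\ev_\theta v(\delta),\ev_\theta v'(\delta')\rangle_+.
\]
\end{prop}
\begin{proof}
For a graph $\Gamma$ on $\{1,\dots,r\}$, let $\Ft_\Gamma$ be the complement of the hyperplanes $x_i=x_j$ with $ij\in\Gamma$. By \cite{Br}, $H^n(\Ft_\Gamma)$ is the span of the forms $dx/\prod_{ij}(x_i-x_j)$ attached to the spanning trees of $\Gamma$. Choose a basis $\phi_k\,dx$ of such forms and a dual basis of small cycles $\mathsf c_k$, and put
\[
\Phi^\Gamma_{x^0}(G)=\sum_k\int_{x^0+\mathsf c_k}G\cdot\phi_k\big(\mathsf f(x_1),\dots,\mathsf f(x_r)\big)\,dx.
\]
This does not depend on the basis. We omit $\Gamma$ when it is the complete graph. Pushing the cycles forward to $\Ft_\Gamma$ gives the following rule:
\begin{itemize}
\item[$(*)$] if all integrands of $\Phi_{x^0}(G)$ are regular on $x^0+\Ft_\Gamma$ near $x^0$, then $\Phi_{x^0}(G)=\Phi^\Gamma_{x^0}(G)$.
\end{itemize}

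For the complete graph, the $n!$ Hamiltonian paths ending at $r$ give a basis, whose dual cycles are the permuted contours of $\IRes$ \cite{Sz}. As $G$ is symmetric, $n!\,\CK$ is the above sum taken over these large contours. The integrands have poles only on the hyperplanes $(x_i-x_j)^2=4\epsilon_a$. Hence
\[
n!\,\CK=\sum_{x^0}\Phi_{x^0}(G),
\]
where $x^0$ runs over the vertices of this arrangement. Indeed, by partial fractions it suffices to compare the large and small contours when all polar hyperplanes have a common point, and then the claim is clear.

If $v_a(\delta)$ and $v'_a(\delta')$ map to $h_a\nu$ and $h_a'\nu$ in $\CQ$, then
\begin{equation}\label{eq: polar}
\langle v_a(\delta),v'_a(\delta')\rangle_+=\frac12\tr\frac{h_ah_a'\,\mathsf f_-}{\varepsilon-\epsilon_a}+\text{holomorphic}.
\end{equation}
At a vertex lying over a tree point, apply $(*)$ to the tree. The factors $\mathsf f_-$ in the residues cancel the denominators, and we get the stated term.

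At any other vertex $x^0$, fewer than $n$ of the factors \eqref{eq: polar} are singular. We must show that $\Phi_{x^0}$ kills
\[
G'=\Delta^2\,\eta_0\prod_{a\in S}\tr\frac{\eta_a\,\mathsf f_-}{\varepsilon-\epsilon_a},\qquad|S|<n,
\]
for holomorphic $\eta_0,\eta_a$. Keep these fixed, and let $\mathsf f$ be an arbitrary polynomial in $s$ whose coefficients are functions on $\Fc$. Then $\Phi_{x^0}(G')$ is a rational function of a finite jet of $\mathsf f$, homogeneous of degree $|S|-n<0$. It suffices to show that this function has no poles.

Thanks to the factor $\Delta^2$, rule $(*)$ applies to the graph of all pairs with $x_i^0\neq x_j^0$. So the only possible poles are $\mathsf f(b)=\mathsf f(b')$, where $b\neq b'$ are coordinates of $x^0$. Fix $b,b'$, and call $ij$ special if $\{x^0_i,x^0_j\}=\{b,b'\}$. At most one of the traces has poles along special pairs. Expand it as a sum over pairs. Each resulting term of $G'$ has a pole along at most one special pair $ij$, and in that case it contains the factor $\mathsf f(x_i)-\mathsf f(x_j)$. Apply $(*)$ to this term and to the complete graph with all other special pairs removed. The result has no pole along $\mathsf f(b)=\mathsf f(b')$.
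\end{proof}

The right-hand side in Proposition \ref{prop: tree formula} has no pole along $\delta_2+\delta_2'=0$, and the left-hand side has no pole in $\epsilon$. So $\CK$ is holomorphic, and its Taylor coefficients in $\delta,\delta'$ lie in $R$ by homogeneity. The formula
\[
(v\alpha^I,v'\alpha^{I'})=\partial^I_\delta\partial^{I'}_{\delta'}\CK(v,v')\big|_{\delta=\delta'=0}
\]
defines an $R$-valued pairing on $H^n_e(V\otimes L)$. By Proposition \ref{prop: tree formula} and Lemma \ref{lem: trees}, it descends to $H_m$ and is generically non-degenerate there.

\begin{prop}\label{prop: perfect}
The pairing on $H_m$ is perfect.
\end{prop}
\begin{proof}
Grade $H_m$ so that $V|_e\to H_m$ preserves degrees. This lowers the natural grading by $r(r-1)$, the degree of $1/\prod\delta_k$. Grothendieck duality over $R$ gives
\[
\Hom_R(H_m,R)=H^n(V^\vee\otimes L^{-1}\otimes K_X).
\]
By Lemma \ref{lem: X} and the self-duality of $V$, the degrees of a basis of $H_m$ are therefore symmetric about $-n-r(r-1)=1-r^2$. The pairing raises degrees by $\deg(\Delta^2dx)=2(r^2-1)$. Its determinant is thus a non-zero polynomial of degree zero.
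\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: model}]
Set $\epsilon=0$ and antisymmetrize. By Proposition \ref{prop: perfect}, $H^n(X,\BV\otimes L)$ is the quotient of $\BD$ by the radical of the pairing defined by $\CK$. Since $\mathsf H$ is symmetric, we have
\[
\langle v(\delta),v'(\delta')\rangle_+=\langle v(\delta+\delta'),v'\rangle_+.
\]
Also $\mathsf f$ is the function $e^\xi$ attached to $\delta+\delta'$. As $v'$ varies, $\langle-,v'\rangle_+$ runs over all $A$-linear functionals on $\BV|_e=\Lambda_A(\Omega_A^{\oplus 2g})$. So does $\mathrm{top}(-\cdot D')$ as $D'$ varies. By Theorem \ref{thm: JK}, our pairing and the intersection pairing have the same radical. We conclude by Poincar\'e duality.
\end{proof}

\section{The refined Poincar\'e polynomial of \texorpdfstring{$N_{4,1}$}{N41}}\label{sec: rank four}

In this section $r=4$. We prove Theorem \ref{thm: main}, except for the non-vanishing of $E_g$ when $g\geq4$. That follows from Theorem \ref{thm: failure}, because $\Omega_g^\sym$ is symmetric.

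\subsection{The degeneration}
Write $p_1=s^2-\sigma s+a_1$ and $p_2=s^2+\sigma s+a_2$, so that $\sigma=2z$ and
\[
\beta_2=a_1+a_2-\sigma^2,\qquad\beta_3=\sigma(a_2-a_1),\qquad\beta_4=a_1a_2.
\]
By the central fiber we mean the fiber over $\beta=\hbar=0$. There $U$ becomes a local ring $U_0$ with Hilbert series $1+w+2w^2+w^3+w^4$, and $\nu=(f_0,f_1+f_2\sigma+f_3a_2)$. Let $\FJ\subset U\otimes\CO$ be the ideal of the components of $\nu$. On the central fiber it is the unit ideal away from the line $f_0=f_1=0$.

In the chart $f_3=1$, put $\rho=f_2$ and define $\hat p,\kappa_0,\kappa_1,\kappa_2$ by
\[
p=(s-\rho)\hat p-\kappa_0,\qquad(f_0,y)\equiv\big(\kappa_1,\ \hat p+\kappa_2(s-\rho)\big)\mod(\hbar,-1).
\]
Then $\rho,\beta_2,\beta_3,\kappa_0,\kappa_1,\kappa_2,\hbar$ are coordinates on the chart. The smooth locus $\kappa_0=\kappa_1=\kappa_2=0$ is finite over $\Fc\times\BA^1$, hence closed in $\BP$. Let $\CX'$ be its blow-up, with exceptional divisor $\mathsf D$. Locally we write $\kappa_i=\kappa\gamma_i$, where $\kappa$ is an equation of $\mathsf D$. The strict transform $C\simeq\BP^1$ of the line $f_0=f_1=0$ in the central fiber meets $\mathsf D$ at $\gamma=[0:0:1]$. Let $\CX\to\CX'$ be the closure of the graph of $\CQ$ in the Grassmannian.

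\begin{prop}\label{prop: degeneration}
The variety $\CX$ is a model, flat over $\Fc\times\BA^1$. Its central fiber is reduced and has two components. One is birational to $\BP^3$ and meets $e$. The other is a family $W\to C$ of quadric cones.
\end{prop}
\begin{proof}
The Pl\"ucker coordinates of $U\cdot\nu$ generate the Fitting ideal of the $\CO$-module $U/\FJ$, so $\CX$ is the blow-up of this ideal. Since $\hat p\equiv p_2(\rho)(s+\rho-\sigma)$ modulo $p_1$, we have
\[
y_-=p_2(\rho)+\kappa_2,\quad\FJ=\big(y_-,\ \kappa_1+\hbar\kappa_2(\sigma-2\rho)\big),\quad p_1(\rho)y_-=\kappa_2p_1(\rho)-\kappa_0.
\]
On $\CX'$ consider the ideal $\FJ_0=(\kappa,p_2(\rho))\supset\FJ$. The quotient $U/\FJ_0$ parametrizes quadratic factors of $\hat p$, so it is locally free of rank three on $\mathsf D$. Hence the Fitting ideal of $U/\FJ$ is $\kappa^3$ times that of $\FJ_0/\FJ$. The module $\FJ_0/\FJ$ is generated over $U$ by $\kappa$ and is killed by
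\begin{equation}\label{eq: Y}
p_2(\rho)+\kappa\gamma_2,\qquad\gamma_1+\hbar\gamma_2(\sigma-2\rho),\qquad\gamma_0-\gamma_2p_1(\rho).
\end{equation}
On the central fiber it is thus supported on $C$. We claim that at each point of $C$ it is, formally locally,
\begin{equation}\label{eq: crosscap}
\CO[\mu]/(\mu^2-\mathsf m,\ a+b\mu,\ c+d\mu),
\end{equation}
where $\mathsf m,a,b,c,d$ vanish at the point and are part of a coordinate system.

In the chart $\gamma_2=1$, the equations \eqref{eq: Y} define an affine space with coordinates $\rho,\sigma,a_1,a_2,\hbar$. The module $\FJ_0/\FJ$ is its coordinate ring, since this is so where $\kappa\neq0$. Eliminating $a_1,a_2$ gives \eqref{eq: crosscap} with $\mu=\sigma$ and
\[
\mathsf m=\gamma_0-\kappa-2\rho^2-\beta_2,\quad(a,b)=(\gamma_1-2\hbar\rho,\ \hbar),\quad(c,d)=(\beta_3+2\rho\mathsf m,\ \kappa+\gamma_0).
\]
The remaining point of $C$ is the origin of the chart $f_2=1$. There $\FJ$ is given by
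\[
f_1=a_1f_3-\sigma(1+\sigma f_3),\qquad f_0=\hbar a_1(1+\sigma f_3).
\]
This is a smooth germ with coordinates $a_1,f_1,f_3,\beta_2,\hbar$. Modulo cubic terms, on it we have
\[
\beta_4=a_1(\beta_2-a_1),\qquad f_0=\hbar a_1,\qquad\beta_3=f_1(2a_1-\beta_2).
\]
Weierstrass preparation gives \eqref{eq: crosscap}, where $\mathsf m,a,b,c,d$ have linear parts $-\beta_4$, $f_0$, $-\hbar$, $\beta_3$, $-2f_1$. The claim is proved.

Consider the closure of the family of free rank one submodules of $(\BC[\mu]/(\mu^2-\mathsf m))^2$, as $\mathsf m$ varies. Its fiber over $\mathsf m=0$ is the quadric cone of all two-dimensional submodules. It is a smooth threefold: near the vertex its points are the planes $(\mu+M)\BC^2$ with $M\in\mathfrak{sl}_2$ and $\mathsf m=-\det M$. The blow-up of the Fitting ideal of \eqref{eq: crosscap} in $\BA^5$ is the tautological plane bundle over this threefold. Hence $\CX$ is smooth along the central fiber, which has dimension three and has the stated components. As the torus contracts the base to the origin, $\CX$ is smooth and flat everywhere.

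Finally, take a point over the origin of $f_2=1$ at which $c+d\mu=(\eta+\eta'\mu)(a+b\mu)$ with $\eta\neq0$. There $\mathsf m,a,b,\beta_2$ are part of a coordinate system, so $\beta_2,\beta_3,\beta_4,\hbar$ have independent differentials. The central fiber is therefore generically reduced along $W$. Being Cohen--Macaulay and generically reduced, it is reduced.
\end{proof}

We will need a description of $W$. In $U_0$ we have $a_2=3z^2+\varepsilon$, $z\varepsilon=-z^3$ and $\varepsilon^2=5z^4$. Parametrize $C$ by $\ell=[\ell_0:\ell_1]=[2f_2:f_3]$, and put
\[
\Fa_\ell=\BC\cdot(\ell_0z+\ell_1\varepsilon)+(z^2),\qquad n_\ell=\ell_0(z^2+\varepsilon)-4\ell_1z^3.
\]
Then $\Fa_\ell$ is an ideal of dimension four with annihilator $(n_\ell)$, and $\Fa_\ell=(y_-)$ if $\ell_0\neq0$. By continuity and isotropy, every point of $W$ over $\ell$ satisfies
\begin{equation}\label{eq: W}
0\oplus\Fa_\ell\ \subset\ \CQ\ \subset\ (n_\ell)\oplus U_0.
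\end{equation}
The six-dimensional submodules satisfying \eqref{eq: W} form a quadric cone, so all of them occur.

\subsection{Strategy of the proof}
By Lemmas \ref{lem: support} and \ref{lem: top}, $\CH=H^3(\CX,\BV\otimes L)$ is a finite free bigraded $\BC[\hbar]$-module. By \eqref{eq: D} there is a map $\BD[\hbar]\to\CH$. By Theorem \ref{thm: model} and Lemma \ref{lem: support}, it specializes at $\hbar=1$ to $\BD\to H^*(N_{4,1})$. Since $\hbar$ has degree zero and Chern degree one, its image is the Rees module of the Chern filtration. Its cokernel $\CN$ is finite-dimensional, and
\begin{equation}\label{eq: strategy}
\Omega(N_{4,1},q,t)=\ch(\CH/\hbar\CH)-(1-q/t)\ch\CN.
\end{equation}
It remains to compute the first term, to show that $\ch\CN$ is $(1+t)^{2g}$ times a character, and to show that $\CN=0$ for $g\leq3$. These are the next three propositions.

\subsection{The symmetric term}

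\begin{prop}\label{prop: character}
We have $\ch(\CH/\hbar\CH)=\Omega^\sym_g$.
\end{prop}
\begin{proof}
We apply torus localization on $\CX$. At a fixed point $\CQ=\Fb\oplus\Fa$, where $\Fa$ and $\Fb=\Ann\Fa$ are graded ideals of $U_0$. By \eqref{eq: T}, the part of $T$ of level $-1$ has character
\[
u^{-1}\big(1+w+w^2+(1-w^2)w^{-4}\ch\Fb\big),
\]
and the part of level $1$ is its dual. So $\ch T=\sum_{k\in\mathbf k}\upsilon_k$, with $\upsilon_k=uw^k+u^{-1}w^{-k}$ and $\mathbf k$ as in the table.
\[
\begin{array}{c|c|c}
\text{type}&\ch\Fb&\mathbf k\\\hline
1&\ch U_0&(2,3,4)\\
2&w^2+w^3+w^4&(0,1,2)\\
3&w^2+w^4&(-1,0,2)\\
4&w^3+w^4&(0,0,1)\\
5&w^4&(-1,0,0)\\
6&0&(-2,-1,0)
\end{array}
\]

The fixed points on $W$ are isolated and have $\dim\Fb\leq2$ by \eqref{eq: W}, so they have types 3 to 6. There are four other fixed points. The coordinate points $f_0=1$ and $f_1=1$ have types 1 and 6. At the points of $\mathsf D$ in the central fiber, $\CQ$ contains
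\[
\nu=(0,a_2)\qquad\text{and}\qquad p_1(\rho)\nu/\kappa=(\gamma_1a_1,\ \gamma_2a_1-\gamma_0).
\]
Hence the coordinate points $\gamma_0=1$ and $\gamma_1=1$ have types 6 and 2.

Let $V$ be any tensor construction on $T$. Localization gives
\[
(1-q/t)\,\ch H^3(\CX,V\otimes L)=u^3\sum_{i=1}^6c_i\,\ch V_i
\]
in the natural grading, where $V_i$ is the fiber at a point of type $i$ and the $c_i$ do not depend on $V$. At the point of type 1, the coordinates other than $\hbar$ have weights $w^k,u^{-2}w^{-k}$ for $k=2,3,4$, and we give $L$ weight one. At the point of type 2, the coordinates $\rho,\beta_2,\beta_3,\kappa,\gamma_0,\gamma_2$ have weights
\[
w,\ w^2,\ w^3,\ u^2w^4,\ u^{-2},\ u^{-2}w^{-2},
\]
and $L$ has weight $u^2w^4$. Thus $c_1,c_2$ are the first two coefficients inside the parentheses in \eqref{eq: sym}.

For $m\leq2$ the free $\BC[\hbar]$-module $H^3(\CX,T^{\otimes m}\otimes L)$ is zero by Lemma \ref{lem: trees}. Therefore
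\begin{equation}\label{eq: system}
\sum_{i=1}^6c_i\,\varphi\big((\upsilon_k)_{k\in\mathbf k_i}\big)=0
\end{equation}
for every symmetric polynomial $\varphi$ of degree at most two. These four equations determine $c_3,\dots,c_6$. Indeed, $\upsilon_k-\upsilon_0$ is proportional to $k$ to first order in $w-1$. The elementary symmetric functions $(e_1,e_2)$ of the last four triples are $(1,-2),(1,0),(-1,0),(-3,2)$, and $1,e_1,e_1^2,e_2$ are independent on these points.

We check that the coefficients of \eqref{eq: sym} satisfy \eqref{eq: system}. As a function of $u$, the left-hand side vanishes at $0$ and $\infty$ and has at most simple poles, located where some $\{a\}$ vanishes. There $\upsilon_k=\upsilon_{a-k}$ and $\{b\}=\pm[b-a]$, with a sign independent of $b$. The residues cancel in the following pairs of types.
\[
\begin{array}{c|cccccc}
a&4&3&2&0&-1&-2\\\hline
\text{pairs}&(1,2)&(1,3)&(1,6),(2,4),(3,5)&(2,3),(4,5)&(4,6)&(5,6)
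\end{array}
\]
So the left-hand side is zero. Finally $\ch\BV_i=\prod_{k\in\mathbf k_i}\zeta_k$, and the shift fixed in \eqref{eq: D} is the one that turns the first term into $\ch\BD$. This gives the prefactor $(q^9t^6)^{g-1}$.
\end{proof}

\subsection{The correction term}

\begin{prop}\label{prop: divisible}
The character of $\CN$ is $(1+t)^{2g}$ times a Laurent polynomial with non-negative integer coefficients.
\end{prop}
\begin{proof}
The Euler field $\sum x_i\partial_{x_i}$ lies in $P'|_{\epsilon=0}$. Placing it in the first copy gives a global section $\lambda$ of $T$, of weight $t$. By Lemma \ref{lem: P}, $\langle\lambda,(v_1,v_2)\rangle_-$ is the coefficient of $s^2$ in $v_2$. We construct a section near $W$ that pairs to $1$ with $\lambda$.

Let $\bar y_-$ be the image of $y_-$ under the exchange of $p_1$ and $p_2$. Near $\mathsf D$ we have $\bar y_-=p_1(\rho)+\kappa\gamma_2$. The components of $\nu$ lie in $(\kappa,p_2(\rho))$, and $p_1(\rho)p_2(\rho)=-\kappa\gamma_0$. So $\bar y_-\nu$ is a homogeneous section of $U^2\otimes L^{-2}(-\mathsf D)$ on $\CX'$, which takes values in $\CQ$ on $\CX$. Lift it to a section $\tilde\nu$ of $T\otimes L^{-2}(-\mathsf D)$, using a graded $A$-linear splitting of $P\to U$.

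At the two fixed points of $C$, the second component of this section of $U^2\otimes L^{-2}(-\mathsf D)$ is $-\sigma^2$ and $a_1+a_2=\sigma^2$, respectively. Since $\sigma^2=4z^2$, the section $\langle\lambda,\tilde\nu\rangle_-$ is non-zero at both. It is homogeneous and defined on $\CX'$, so it vanishes nowhere on $C$. Thus
\[
\lambda^*=\tilde\nu/\langle\lambda,\tilde\nu\rangle_-
\]
is a section of $T$ of weight $t^{-1}$ on an invariant open neighborhood of $W$.

On this neighborhood $T=\CO\lambda\oplus\CO\lambda^*\oplus T'$, where $T'$ is the orthogonal complement. Hence
\[
\BV=\Lambda(\lambda,\lambda^*)^{\otimes g}\otimes_\BC(\Lambda^\bullet T')^{\otimes g}.
\]
Apply Lemma \ref{lem: top}(ii) to the finite length submodules of the graded dual of $A[\hbar]$. It describes the dual of $\CN$ as a space of sections supported on $W$. So $\CN$ has the tensor factor $\Lambda(\lambda,\lambda^*)^{\otimes g}$, whose character is $t^{-g}(1+t)^{2g}$.
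\end{proof}

\begin{prop}\label{prop: small genus}
If $g\leq3$, then $\CN=0$.
\end{prop}
\begin{proof}
The central fiber is reduced, so a section of its dualizing sheaf supported on $W$ is a section of $\omega_W$. By Lemma \ref{lem: top}(ii) with $M=\BC$, it suffices to show that $\BV^\vee\otimes L^{-1}\otimes\omega_W$ has no non-zero sections.

By \eqref{eq: W}, the submodules
\[
\CQ=(0\oplus\Fa_\ell)+U_0\cdot(n_\ell,\phi),\qquad\phi\in U_0/\Fa_\ell,
\]
form a dense open subset of $W$. It is the total space of the bundle $(U_0/\Fa_\ell)(1)=\CO(1)\oplus\CO(2)$ on $C$. It is covered by sections $\Gamma$, and on them $\omega_W$ has degree $-5$ and $L^{-1}$ has degree $1$.

Take the section $\phi=\ell_1$, and put $\mathsf g=(n_\ell,\ell_1)$ and $\mathsf g'=(-4z^4,z)$. Then
\[
z\mathsf g=\ell_1\mathsf g',\qquad\varepsilon\mathsf g=(0,\ell_0z+\ell_1\varepsilon)-\ell_0\mathsf g'.
\]
Hence $\CQ$ is spanned by $\mathsf g$, $\varepsilon\mathsf g$, and the constant subspace $\BC\mathsf g'+(0\oplus(z^2))$. So $\CQ/\varepsilon\CQ$ is a quotient of $\CO(-1)\oplus\CO^4$. The exact sequence $\CO^6\to T\to\CQ/\varepsilon\CQ\to0$ coming from \eqref{eq: T} now gives $h^1(T|_\Gamma(-1))\leq1$.

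By semicontinuity the same bound holds on a general section $\Gamma$. As $T$ is self-dual, $T|_\Gamma$ is then trivial or equal to $\CO(1)\oplus\CO^4\oplus\CO(-1)$. Every summand of $\BV^\vee\otimes L^{-1}\otimes\omega_W$ on $\Gamma$ therefore has degree at most $g-4<0$.
\end{proof}

\section{Failure of the symmetry}\label{sec: failure}

In this final section we prove Theorem \ref{thm: failure}. We use the module $H_m$ of Section \ref{sec: model} with $m=r=n+1$. Let $F\subset H_m$ be the image of $\bigotimes_a(P_a\oplus0)\subset V|_e$. Each tree point omits one index $a$, so $F$ is isotropic by Proposition \ref{prop: tree formula}. We show that the symmetry forces certain localizations of $F$ to be free, and then we exhibit one that is not.

\subsection{A consequence of the symmetry}

\begin{defn}
A \textit{configuration} is a point $p\in\Fc$ together with $m$ labelled edges, each joining two different roots of $p$. Multiple roots count as a single vertex, and parallel edges are allowed. The configuration is \textit{$g$-colorable} if its edges can be split into $g$ possibly empty classes such that edges in one class have the same value of $\varepsilon$ and are not parallel.
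\end{defn}

Multiplication by $z$ on $U$ lifts to an endomorphism $Z$ of $P$. By Lemma \ref{lem: P} its adjoint is another lift, so after averaging we may take $Z$ self-adjoint. It acts on $T_\epsilon$. We obtain commuting self-adjoint operators $Z_1,\dots,Z_m$ on $H_m$ that preserve $F$. A configuration gives values $\epsilon_a$ and $z_a$ of $\varepsilon$ and $z$ on its edges, hence a maximal ideal of $(A\otimes R)[Z_1,\dots,Z_m]$. We denote completion at this ideal by a superscript $\circ$, and we write $\hat A,\hat R$ for the completions of $A,R$. Then $H_m^\circ$ is a free $\hat R$-module with a perfect pairing.

\begin{lem}\label{lem: free}
Suppose that \eqref{eq: symmetry} holds. Then $F^\circ$ is free over $\hat R$ for every $g$-colorable configuration.
\end{lem}
\begin{proof}
Let $m_1,\dots,m_g$ be the sizes of the classes, and let $\mathfrak S=\prod S_{m_i}$. By Theorem \ref{thm: model}, the part of $H_m|_{\epsilon=0}$ on which $\mathfrak S$ acts by the sign is a weight space of $\mathrm{Sp}(2g)$ in $H^*(N_{r,1})$, of weight $(n-m_1,\dots,n-m_g)$. Its levels lie in $n(g-1)-1+2\mathbb Z_{\geq0}$, and the lowest step is the image of the sign part of $F$.

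By \cite[Corollary 1.10]{LMP}, the symmetry implies that the intersection pairing on $\gr^CH^*(N_{r,1})$ is perfect. It pairs opposite weights, and levels with sum $2n(g-1)$. Opposite weights are also exchanged by the Weyl group, which preserves levels. So only the levels $n(g-1)\pm1$ occur in our weight space, with equal dimensions. Thus the image of $F$ is Lagrangian in the sign part of $H_m|_{\epsilon=0}$.

By semicontinuity and homogeneity, the same holds at every $\mathfrak S$-invariant $\epsilon$, and in particular at the one given by the configuration. That fiber is the orthogonal sum of the generalized eigenspaces of $A[Z_1,\dots,Z_m]$, and the image of $F$ decomposes accordingly. The eigenspace of the configuration has trivial stabilizer in $\mathfrak S$, because edges of one color have different midpoints $z_a$. It is therefore isomorphic to an orthogonal summand of the sign part, so the image of $F^\circ$ is Lagrangian in it. On the other hand, the rank of $F^\circ$ is at most half that of $H_m^\circ$, by isotropy. Hence $F^\circ$ is a direct summand of $H^\circ_m$.
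\end{proof}

For each $a$, let $B_a$ be the quotient of $\bigotimes_{b\neq a}U_b$ defined by the tree components. By Lemma \ref{lem: trees}, it is free over $A$ and over $\BC[\epsilon_b:b\neq a]$.

\begin{lem}\label{lem: cokernel}
If $F^\circ$ is free over $\hat R$, then the cokernel of
\begin{equation}\label{eq: restriction}
\bigotimes_aU_a^\circ\longrightarrow\bigoplus_aB_a^\circ\otimes U_a^\circ
\end{equation}
is free over $\hat A$.
\end{lem}
\begin{proof}
By Lemma \ref{lem: trees}, $F$ is the image of $\bigotimes_aP_a$ in the free $R$-module $\bigoplus_aB_a\otimes P_a$. This image contains $\bigoplus_aB_a\otimes P'_a$, so the completed cokernel is the cokernel of \eqref{eq: restriction}. By assumption it has projective dimension at most one over $\hat R$, hence depth at least $m-1=n$. It is finite over $\hat A$, so it is free.
\end{proof}

\subsection{An obstruction}

\begin{prop}\label{prop: theta}
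Consider a configuration with two double roots and $r-4$ simple roots. Suppose that its graph consists of four paths joining the double roots and meeting only there, together with a pendant path through the remaining roots. Then the cokernel of \eqref{eq: restriction} is not free.
\end{prop}
\begin{proof}
The double roots give algebras $\hat A[\mu]/(\mu^2-b)$ and $\hat A[\mu']/(\mu'^2-b')$, with $b,b'$ in the maximal ideal. A simple root gives $\hat A$. The algebra $U_a^\circ$ is the tensor product of the algebras at the two ends of the edge $a$. Thus
\[
\bigotimes_aU_a^\circ=M^{\otimes4}\otimes M_0,\qquad M=\hat A[\mu,\mu']/(\mu^2-b,\mu'^2-b'),
\]
where the free module $M_0$ comes from the pendant path.

Over a general point the double roots split, and the four points of $\Spec M$ are the four ways of attaching a path. After deleting an edge of one of the four paths, we get a spanning tree if and only if the other three are attached in three different ways. Deleting a pendant edge never gives a spanning tree. Let $K\subset(M^\vee)^{\otimes3}$ be the saturated submodule generically spanned by the triples of distinct points. It is a direct summand, since the $B_a$ are free over $A$. The image of the transpose of \eqref{eq: restriction} is $M_0^\vee$ tensored with the sum of the four permuted copies of $K\otimes M^\vee$.

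Suppose that the cokernel is free. Then this sum is a direct summand of $(M^\vee)^{\otimes4}$. Taking $S_4$-invariants, $\overline K\cdot M^\vee$ is a direct summand of $\operatorname{Sym}^4M^\vee$, where $\overline K\subset\operatorname{Sym}^3M^\vee$ is the image of $K$. We compute its rank in two ways.

Generically, $\overline K$ is spanned by the four squarefree cubic monomials in four variables. So $\overline K\cdot M^\vee$ is spanned by the quartic monomials involving at least three variables, and it has rank $13$.

Now let $h=h_0+h_1\mu+h_2\mu'+h_3\mu\mu'$ be a variable element of $M$. The four coordinates of $h\wedge\mu h\wedge\mu'h$ are cubic forms in $h$. They belong to $\overline K$, as one sees generically in the basis of idempotents. At the closed point they are, up to sign,
\[
h_0^3,\qquad h_0^2h_1,\qquad h_0^2h_2,\qquad h_0(h_0h_3-2h_1h_2).
\]
They are independent, so they form a basis of the rank four summand $\overline K$. The first three generate $9$ independent quartics. The last adds only $3$, since its product with $h_0$ is already among them. So the rank at the closed point is $12$, a contradiction.
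\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm: failure}]
By Lemmas \ref{lem: free} and \ref{lem: cokernel}, it suffices to find a $g$-colorable configuration as in Proposition \ref{prop: theta}. Such a graph always has $r$ edges. We list the roots up to translation, with the double roots at $0$ and $1$. In each case the pendant path starts at the largest listed root and increases in steps of $1$.
\begin{enumerate}
\item[(i)] For $g\geq4$ and $r\geq4$, take four parallel edges $(0,1)$ of four different colors. Give the pendant path the first color.
\item[(ii)] For $g=3$ and $r\geq6$, take the paths $(0,1)$, $(0,1)$, $(0,2,1)$ and $(0,-1,1)$. Give one of the parallel edges its own color, and color all other edges by their lengths $1$ and $2$.
\item[(iii)] For $g=2$ and $r\geq10$, take the paths $(0,1)$, $(0,3,4,1)$, $(0,-1,2,1)$ and $(0,-3,-2,1)$. Color the edges by their lengths $1$ and $3$.\qedhere
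\end{enumerate}
\end{proof}

Together with \eqref{eq: strategy} and Propositions \ref{prop: character}, \ref{prop: divisible} and \ref{prop: small genus}, this also completes the proof of Theorem \ref{thm: main}.

\end{document}
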